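\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\sy}[1]{\langle #1\rangle}

\begin{document}

\title{Generic rigidity and compact examples of\\ weakly K\"ahler-Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that the weakly K\"ahler condition generically forces a complex Finsler metric to have constant holomorphic curvature. In every dimension $n\geq2$ there is an open dense set of strongly convex complex Minkowski norms, with complement of infinite codimension, such that a weakly K\"ahler-Finsler metric has constant holomorphic curvature near each point where its norm belongs to this set. This gives a converse of Lempert's theorem with no curvature hypothesis: a complete real analytic strongly convex weakly K\"ahler-Finsler metric with one generic tangent norm is locally Minkowski or a constant multiple of the Kobayashi metric. The exceptional norms also carry new geometry. On projective line bundles we construct infinite dimensional families of smooth weakly K\"ahler-Finsler metrics which are not K\"ahler-Finsler. They appear to be the first such metrics on compact manifolds, and some of them have positive holomorphic curvature.
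\end{abstract}

\section{Introduction and main results}\label{section-1}

A K\"ahler metric is given locally by an arbitrary strictly plurisubharmonic function, so its curvature can vary freely. M. Abate and G. Patrizio \cite{AP} extended the K\"ahler condition to complex Finsler metrics in three ways, called strongly K\"ahler, K\"ahler and weakly K\"ahler. The first two coincide \cite{CS}, and X. Ge and X. Zhou \cite{GZ} recently proved that they are equivalent to the K\"ahler-Berwald condition, under which the connection is that of an ordinary K\"ahler metric. The invariant metrics constructed by X. Ge and C. Zhong \cite{GZh} on the classical domains are typical non-Hermitian metrics of this kind. Of the three conditions, therefore, only the weakest allows a nonlinear connection.

It is also the one which arises in several complex variables. By the work of L. Lempert \cite{Le}, the Kobayashi metric of a smooth bounded strongly convex domain is a complete weakly K\"ahler-Finsler metric of holomorphic curvature $-4$. Converses were studied by J. Faran \cite{Fa}, M.-Y. Pang \cite{Pa}, and Abate and Patrizio \cite{AP}. In particular, a complete weakly K\"ahler-Finsler metric is the Kobayashi metric if it has holomorphic curvature $-4$ and satisfies a further curvature identity. Examples have remained scarce, a difficulty raised in \cite{AAP} and again in \cite{GZh}. The weakly K\"ahler metrics of N. Cui, J. Guo and L. Zhou \cite{CGZ} are singular in some nonzero directions. Ge \cite{G2}, who proved that every weakly K\"ahler-Finsler manifold admits a K\"ahler metric, records that the smooth non-K\"ahler examples then known were all Kobayashi metrics of strongly convex domains. These have constant curvature and live on noncompact manifolds, which suggests two questions.

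\medskip
\textbf{Question 1}\quad Which complex Finsler metrics are weakly K\"ahler? To what extent does this condition alone characterize the Kobayashi metric?

\medskip
\textbf{Question 2}\quad Can a compact complex manifold carry a weakly K\"ahler-Finsler metric which is not K\"ahler-Finsler?
\medskip

We answer Question 1 outside a set of norms of infinite codimension, and we answer Question 2 affirmatively.

Throughout, $M$ is a connected complex manifold of dimension $n\geq2$. A complex Finsler metric $F$ is smooth off the zero section. It is \emph{strongly convex} if $F^2$ has positive definite real Hessian on each slit tangent space. Let $\mathscr{N}_n$ be the space of strongly convex complex Minkowski norms on $\C^n$, with the $C^\infty$ topology on the unit sphere. Our main result is the following.

\begin{theorem}\label{th11}
For every $n\geq2$ there is a $GL(n,\C)$-invariant subset $\mathscr{G}_n\subset\mathscr{N}_n$ with the following properties:

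(1) $\mathscr{G}_n$ is open and dense. Its complement has infinite codimension, in the sense that every smooth family of norms parametrized by a compact manifold can be approximated by families lying entirely in $\mathscr{G}_n$;

(2) If $F$ is a strongly convex weakly K\"ahler-Finsler metric on $M$ and $F(z_0;\cdot)\in\mathscr{G}_n$, then $F$ has constant holomorphic curvature over a neighborhood of $z_0$;

(3) If in addition $F$ is real analytic, or if $F(z;\cdot)\in\mathscr{G}_n$ for a dense set of points $z$, then $F$ has constant holomorphic curvature on $M$.
\end{theorem}

We call the norms in $\mathscr{G}_n$ \emph{generic}. The hypothesis of (2) concerns a single tangent space and involves no derivative of $F$ along $M$. Theorem \ref{th11} is proved in Section \ref{section-3}. To use it we need to treat constant curvature without the additional identity of \cite{AP}.

\begin{theorem}\label{th12}
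Let $F$ be a complete strongly convex weakly K\"ahler-Finsler metric on $M$ with constant holomorphic curvature $c$.

(1) If $c>0$, then $(M,F)$ is $\mathbb{CP}^n$ with a multiple of the Fubini-Study metric;

(2) If $c=0$, then $F$ is locally Minkowski, that is, independent of $z$ in suitable local holomorphic coordinates;

(3) If $c=-4$, then $F$ is the Kobayashi metric of $M$, and every tangent direction is tangent to a holomorphic, isometric and totally geodesic immersion of the Poincar\'e disc.
\end{theorem}

The proof is given in Section \ref{section-4}. Under the stronger K\"ahler-Finsler or K\"ahler-Berwald hypothesis, constant curvature was treated in \cite{AP2,XZ,LLQ,GZ}. Hermitian norms are not generic, since there are K\"ahler metrics whose curvature is not constant near a given point. Hence Theorems \ref{th11} and \ref{th12} give at once the following converse of Lempert's theorem.

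\begin{theorem}\label{th13}
Let $F$ be a complete strongly convex weakly K\"ahler-Finsler metric on $M$. Suppose that $F$ is real analytic and has one generic tangent norm, or that $F$ has generic tangent norms at a dense set of points. Then $F$ is either locally Minkowski or a constant multiple of the Kobayashi metric of $M$.
\end{theorem}

\begin{remark}
Every norm in $\mathscr{N}_n$ occurs for metrics of both kinds. It defines a Minkowski metric on $\C^n$, and it is the value at the origin of the Kobayashi metric of its own unit ball.
\end{remark}

The metrics of \cite{GZh} show that genericity cannot be omitted. One might expect all the exceptions to be assembled from K\"ahler-Berwald metrics and metrics of constant curvature. The next theorem provides exceptions of a different nature.

\begin{theorem}\label{th14}
Let $B$ be a projective manifold of dimension $n-1\geq1$, let $L$ be a line bundle on $B$ with $L^{-1}$ ample, and let $M=\mathbb{P}(L\oplus\mathcal{O})$. There is a family of strongly convex complex Finsler metrics $F_\mu$ on $M$, parametrized by all small smooth functions $\mu$ with compact support in an open interval, such that:

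(1) every $F_\mu$ is weakly K\"ahler, and $F_0$ is a Hermitian K\"ahler metric;

(2) $F_\mu$ is not K\"ahler-Finsler if $\mu\not\equiv0$;

(3) if $B=\mathbb{CP}^{n-1}$, the family can be chosen so that $F_\mu$ has positive holomorphic curvature for all $\mu$ near $0$ in $C^\infty$.
\end{theorem}

For the proof we refer to Section \ref{section-5}. The theorem applies to the blow-up of $\mathbb{CP}^n$ at a point and to all Hirzebruch surfaces $\mathbb{F}_k$ with $k\geq1$. The same construction gives complete holomorphic invariant metrics on Hartogs domains over the classical domains (Remark \ref{rm-hartogs}).

\begin{remark}
The set $\mathscr{G}_n$ is obtained from a dimension count. We do not give explicit equations for its complement, and we do not classify the metrics with exceptional norms. Strong convexity, rather than only strong pseudoconvexity, is assumed throughout.
\end{remark}

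\section{Weakly K\"ahler-Finsler metrics on the cotangent bundle}\label{section-2}

We follow the conventions of \cite{AP} and sum over repeated indices. Let $F$ be strongly convex and put $G=F^2$. With $G_i=\partial G/\partial v^i$ and $(G^{\bar sl})$ the inverse of $(G_{l\bar s})$, set
\[
\varGamma^l_{;k}=G^{\bar sl}\frac{\partial G_{\bar s}}{\partial z^k},\qquad
\delta_k=\frac{\partial}{\partial z^k}-\varGamma^l_{;k}\frac{\partial}{\partial v^l},\qquad
\chi=v^k\delta_k,\qquad
\varGamma^l_{j;k}=\frac{\partial\varGamma^l_{;k}}{\partial v^j}=G^{\bar sl}\delta_kG_{j\bar s}.
\]
The metric is \emph{K\"ahler-Finsler} if $(\varGamma^l_{j;k}-\varGamma^l_{k;j})v^j=0$, and \emph{weakly K\"ahler} if $G_l(\varGamma^l_{j;k}-\varGamma^l_{k;j})v^j=0$. Since $G_lG^{\bar sl}=\bar v^s$ and $\delta_kG=0$, we have
\begin{equation}
G_l(\varGamma^l_{j;k}-\varGamma^l_{k;j})v^j=v^j(\delta_kG_j-\delta_jG_k)=G_{z^k}-\chi G_k.\label{wk0}
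\end{equation}
The \emph{holomorphic curvature} is $K=-2G^{-2}G_l\,\bar\chi(\varGamma^l_{;k}v^k)$.

\subsection{The Hamiltonian form of the weakly K\"ahler condition}

The Legendre map $p_i=G_i$ is a diffeomorphism between the slit tangent and cotangent bundles, which we identify. Put $H(z,p)=G(z,v)$. Then $H(z,\lambda p)=|\lambda|^2H(z,p)$ and
\[
v^i=H_{p_i},\qquad H=p_iv^i=\bar p_i\bar v^i,\qquad H_{z^i}=-G_{z^i}.
\]
Set
\[
g^{i\bar j}=H_{p_i\bar p_j},\qquad S^{ij}=H_{p_ip_j}.
\]
By homogeneity $g^{i\bar j}\bar p_j=v^i$ and $S^{ij}p_j=0$. Strong convexity means that $g>0$ and that the singular values $\sigma_j$ of $S$ with respect to $g$ are less than $1$. If $S$ vanishes on an open set, then $g$ is locally independent of $p$ there, so that $H$ is Hermitian there.

At a given point we may scale $p$ and change coordinates linearly so that
\[
H=1,\qquad g=I,\qquad p=v=e_n=(0,\dots,0,1).
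\]
We call such coordinates \emph{adapted}. In them the last row and column of $S$ vanish at the point.

The forms $dz,d\bar z,d\bar p,d\bar v$ constitute a complex coframe. In the dual frame, the field corresponding to $dz^k$ is $\delta_k$. Denote by $V_k$ the field corresponding to $d\bar v^k$, so that $\partial/\partial p_i=g^{i\bar k}V_k$. Since the coframe is closed,
\begin{equation}
[\delta_i,\delta_j]=[\delta_i,V_j]=0.\label{comm}
\end{equation}
The brackets $[\delta_i,\bar\delta_j]$ and $[\delta_i,\bar V_j]$ are \emph{vertical}, that is, they annihilate $z$ and $\bar z$. Finally put
\[
\{f,h\}=f_{p_i}h_{z^i}-f_{z^i}h_{p_i},\qquad X=\{H,\cdot\}.
\]
By Hamilton's equations, $X+\bar X$ generates the geodesic flow.

\begin{proposition}\label{prop-21}
$F$ is weakly K\"ahler if and only if
\begin{equation}
\{H,H_{\bar p_k}\}=0,\qquad k=1,\dots,n.\label{wk}
\end{equation}
In this case $X=\chi$ and
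\begin{equation}
\{\bar v^l,\cdot\}=g^{k\bar l}\delta_k,\qquad \bar XS^{ij}=0,\qquad
\delta_kp_m=\delta_mp_k=-\bar V_mH_{z^k}.\label{basic}
\end{equation}
The linearization of \eqref{wk} at $H$ is equivalent to
\begin{equation}
E_kh=0,\qquad\text{where}\quad E_k=\bar V_kX-2\delta_k.\label{lin}
\end{equation}
\end{proposition}

\begin{proof}
Both $X$ and $\chi$ send $z$ to $v$ and annihilate $\bar z$ and $\bar p$. Hence $X=\chi$ is equivalent to $\chi p_k=Xp_k=G_{z^k}$, which is the vanishing of \eqref{wk0}. It is also equivalent to $X\bar v=\chi\bar v=0$, which is \eqref{wk}.

Differentiating \eqref{wk} in $\bar p_l$ gives $\{\bar v^l,\bar v^k\}+X\bar S^{kl}=0$. The first term is skew-symmetric and the second is symmetric, so both vanish. Thus $\{\bar v^l,\cdot\}$ annihilates $\bar z,\bar p,\bar v$, and so it equals $g^{k\bar l}\delta_k$. Applying it to $p_m$ gives $\delta_kp_m=-\bar V_kH_{z^m}$, while $\delta_k\bar v^l=0$ gives $\delta_kp_m=-\bar V_mH_{z^k}$. The linearization of \eqref{wk} is
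\begin{equation}
X(h_{\bar p_l})-\{\bar v^l,h\}=(Xh)_{\bar p_l}-2\{\bar v^l,h\}=g^{k\bar l}E_kh,\label{lin2}
\end{equation}
which proves the last assertion.
\end{proof}

The symmetry $\delta_kp_m=\delta_mp_k$ is due to Ge \cite{G1}. In the rest of this section $F$ is weakly K\"ahler.

\subsection{The holomorphic curvature}

Let $\varOmega_{k\bar j}=\delta_kH_{\bar z^j}$. This is the value on $(\delta_k,\bar\delta_j)$ of the form $\partial\bar\partial H=dH_{\bar z^j}\wedge d\bar z^j+d\bar v^j\wedge d\bar p_j$, so $\varOmega$ is Hermitian. Put
\[
R_k=\varOmega_{k\bar j}\bar v^j=\bar XH_{z^k},\qquad \rho=R_kv^k.
\]
Evaluating on $z,\bar z,p,\bar p$, we find
\begin{equation}
Y:=[X,\bar X]=R_k\frac{\partial}{\partial p_k}-\bar R_k\frac{\partial}{\partial\bar p_k}.\label{Y}
\end{equation}
Since $Yv^l=\bar\chi(\varGamma^l_{;k}v^k)$ and $Y(p_lv^l)=YH=0$, we have $K=2\rho/H^2$. Define
\[
P_k=R_k-\tfrac12KHp_k .
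\]
Then $P_kv^k=0$. The condition $P=0$ says that $Y$ is a combination of the \emph{Euler fields} $p_k\partial/\partial p_k$ and $\bar p_k\partial/\partial\bar p_k$.

Differentiating \eqref{wk} in $\bar z^j$ shows that $H_{\bar z^j}$ solves \eqref{lin}. Thus
\begin{equation}
\bar V_k\bar R_j=2\varOmega_{k\bar j}.\label{Om}
\end{equation}

\begin{proposition}\label{prop-22}
Let $U\subset M$ be open and connected. Then $K$ is constant over $U$ if and only if $P=0$ over $U$.
\end{proposition}

\begin{proof}
Apply $\bar V_k$ to $\frac12KH^2=\bar R_j\bar v^j$. Using \eqref{Om} and $\bar V_kH=p_k$, we obtain in adapted coordinates
\[
\tfrac12\bar V_kK=2P_k+\bar S^{kj}\bar P_j .
\]
As all $\sigma_j<1$, the vertical differential of $K$ vanishes exactly where $P$ does.

Suppose that $P=0$ over $U$, so that $K=K(z)$. By \eqref{comm}, $\delta_k\varOmega_{i\bar j}=\delta_i\varOmega_{k\bar j}$, and hence $\delta_k\rho=(\delta_kv^i)R_i+XR_k$. By \eqref{basic}, $p_i\delta_kv^i=-v^i\delta_kp_i=-Xp_k$. Substituting $R_k=\frac12KHp_k$ gives $HK_{z^k}=(XK)p_k$. So $\partial K(z)$ is proportional to every nonzero covector $p$. Since $n\geq2$, it vanishes.
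\end{proof}

\subsection{The derivative of $S$}

Put $A^l_k=\delta_kv^l=-\varGamma^l_{;k}$ and
\[
T^{kl}=XS^{kl}-A^k_iS^{il}-A^l_iS^{ki},\qquad u=|S|^2=\sum_j\sigma_j^2,
\]
where Hermitian products $(\cdot,\cdot)$ are formed with the inverse of $g$. The function $u$ is invariant under $p\mapsto\lambda p$. Differentiating \eqref{wk} in $p$ gives $Xg^{k\bar l}=A^k_ig^{i\bar l}$. Together with $\bar XS=0$, this yields
\begin{equation}
Xu=(T,S),\qquad \bar XXu=|T|^2+(\bar XT,S).\label{Xu}
\end{equation}

\begin{proposition}\label{prop-23}
On each fiber we have
\begin{equation}
d(Xv^l)=2A^l_i\,dv^i+T^{kl}dp_k.\label{dXv}
\end{equation}
If $F$ is K\"ahler-Finsler, then $Xu=0$.
\end{proposition}

\begin{proof}
We have $A^l_i=H_{z^ip_l}+S^{lm}\delta_ip_m$. The symmetry of $\delta_ip_m$ therefore gives $\{v^k,v^l\}=S^{ki}A^l_i-A^k_iS^{il}$. Hence
\[
(Xv^l)_{p_k}=XS^{kl}+\{v^k,v^l\}=T^{kl}+2A^l_iS^{ik},\qquad
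(Xv^l)_{\bar p_j}=Xg^{l\bar j}+\{\bar v^j,v^l\}=2A^l_ig^{i\bar j},
\]
which is \eqref{dXv}. The K\"ahler-Finsler condition says that $\partial(Xv^l)/\partial v^i=2A^l_i$ in the coordinates $(v,\bar v)$. Thus $T^{kl}dp_k$ vanishes on the vertical vectors annihilated by all $d\bar v^j=g^{i\bar j}dp_i+\bar S^{ij}d\bar p_i$. In adapted coordinates this reads $T\bar S=0$, so $(T,S)=0$.
\end{proof}

\section{Weakly K\"ahler-Finsler metrics with a generic tangent norm}\label{section-3}

A complex Minkowski norm is a function of $2n-2$ real variables. We show that where $P\neq0$, the possible tangent norms have only as many Taylor coefficients as finitely many functions of $2n-3$ variables. To do this we differentiate the linearized equations along $M$ and restrict them to one fiber. The result is a closed system, whose symbol with weights in the sense of Douglis and Nirenberg \cite{DN} is generically injective. Algebraic conditions on high order jets are used in a similar spirit, for Killing tensors of generic Riemannian metrics, in \cite{KM}.

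Fix a strongly convex weakly K\"ahler-Finsler metric, and a point $o$ over $z=0$ at which $P\neq0$ and $S\neq0$. Let $N\geq5$. Denote by $\mathcal{H}$ the space of smooth complex valued functions $h$ near $o$ such that $h(z,\lambda p)=|\lambda|^2h(z,p)$ and all $E_kh$ and $\bar E_kh$ have zero $(N-2)$-jet at $o$.

\begin{proposition}\label{prop-31}
The $N$-jets at $o$ of the restrictions $h|_{z=0}$, $h\in\mathcal{H}$, form a space of dimension at most $CN^{2n-3}$, where $C$ depends only on $n$.
\end{proposition}

The proof occupies the next three subsections. We use coordinates adapted at $o$, and the indices $a,b$ run from $1$ to $n-1$.

\subsection{A closed system on one fiber}

Put $Z_a=\delta_a$. Near $o$, the fields $X,Z_a$ span the same bundle as $\delta_1,\dots,\delta_n$. We call them the \emph{unbarred letters}, and their conjugates the \emph{barred letters}. Assign weights as follows:
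\[
\text{functions: }0,\qquad X,\bar X:\ 1,\qquad\text{vertical fields: }2,\qquad Z_a,\bar Z_a:\ 3.
\]
Since $[X,\bar X]$ is vertical, the weight of a bracket is at most the sum of the weights. Hence every differential operator $D$ of weight at most $w$ has a unique \emph{normal form}
\[
D=\sum_m D_m\,m,\qquad m=Z^\alpha X^i\bar Z^\beta\bar X^j,
\]
where $D_m$ is a vertical operator of order at most $(w-w(m))/2$, and $w(m)$ is the weight of $m$. The \emph{type} of $m$ is $(|\alpha|+i,|\beta|+j)$.

Define a set of types by
\[
\mathcal{I}=\{(0,0),(1,1)\}\quad\text{if }n\geq3,\qquad
\mathcal{I}=\{0,1,2\}^2\setminus\{(2,0),(0,2)\}\quad\text{if }n=2,
\]
and let $\mathcal{B}$ be the finite set of monomials $m$ with type in $\mathcal{I}$. For $(r,s)\in\mathcal{I}$ with $r\geq1$, consider all operators $\bar{\mathsf{u}}\,\mathsf{w}E_a$, where $\mathsf{w}$ is an unbarred word of length $r-1$ and $\bar{\mathsf{u}}$ is a barred word of length $s$. Let $\mathcal{L}$ be the finite list of these operators and their conjugates. We give $E_a$ the weight $3$, and each $D\in\mathcal{L}$ the sum $w(D)$ of the weights of its factors.

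\begin{proposition}\label{prop-32}
The normal form of every $D\in\mathcal{L}$ involves only monomials in $\mathcal{B}$.
\end{proposition}

\begin{proof}
We use the following facts and their conjugates.

(a) The bracket of two unbarred letters is a combination of unbarred letters.

(b) The bracket of an unbarred letter and a vertical field is such a combination plus a vertical field.

(c) The bracket of an unbarred and a barred letter is vertical, because $\delta_i\bar v=\bar\delta_iv=0$.

\noindent Thus reordering never raises either entry of the type, and a bracket of kind (c) lowers both.

Consider first the product, in either order, of an unbarred word of length $r$ and a barred word of length $s$, where $(r,s)\in\mathcal{I}$. Exchanging the two words produces errors of type at most $(r-1,s-1)$. Put the unbarred word on the left. A word needs sorting only if it has length two, so that $n=2$. By (a), the resulting errors have type $(1,s)$ or $(r',1)$ with $r'\leq r$. All these types belong to $\mathcal{I}$, so such a product involves only monomials in $\mathcal{B}$.

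Next, $[Z_b,\bar V_a]$ and $[X,\bar V_a]+Z_a$ are vertical. Hence $\mathsf{w}E_a$ is the sum of $\bar V_a\mathsf{w}X$, of unbarred words of length $r$ with constant coefficients, and, only when $r=2$, of a term $WX$ with $W$ a vertical field. By \eqref{comm},
\[
[\bar V_a,\bar Z_b]=0,\qquad[\bar V_a,\bar X]=(\bar V_a\bar v^j)\bar\delta_j .
\]
So $\bar{\mathsf{u}}\bar V_a-\bar V_a\bar{\mathsf{u}}$ is a combination of \emph{nonempty} barred words of length at most $s$. Also $\bar{\mathsf{u}}W$ is a sum of vertical operators applied to barred words of length at most $s$. Therefore $\bar{\mathsf{u}}\,\mathsf{w}E_a$ is a sum of vertical operators applied to products of the kind just considered. The same holds for its conjugate.
\end{proof}

\subsection{The weighted symbol}

Let $\xi$ be a complex covector of the fiber at $o$ which annihilates the Euler fields. At $o$ these fields are $V_n$ and $\bar V_n$, so
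\[
x_a=\xi(\bar V_a),\qquad y_a=\xi(V_a)
\]
are independent complex coordinates of $\xi$. By \eqref{Y},
\[
\eta:=\xi(Y)=P_ay_a-\bar P_ax_a,
\]
and this is a nonzero linear form.

For $D$ of weight at most $w$, let $\sigma_{D,m}(\xi)$ be the symbol of $D_m$ at $o$ of order $(w-w(m))/2$. It is taken to be zero if this number is not a nonnegative integer. Given numbers $\sy{m}$ for $m\in\mathcal{B}$, put
\[
\sy{D}=\sum_{m\in\mathcal{B}}\sigma_{D,m}(\xi)\sy{m}.
\]
For a product, $w$ will always be the sum of the weights of its factors. Then $\sy{WD}=\xi(W)\sy{D}$ for a vertical field $W$. Moreover $\sy{D}$ is unchanged if we discard terms of lower weight or replace coefficients by their values at $o$. We write $\equiv$ for equality up to these operations. The $Z_a,\bar Z_a$ then commute with everything, the vertical fields commute with each other, and
\begin{equation}
[\bar V_a,X]\equiv Z_a,\quad[V_a,X]\equiv S^{ab}Z_b,\quad
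[V_a,\bar X]\equiv\bar Z_a,\quad[\bar V_a,\bar X]\equiv\bar S^{ab}\bar Z_b,\quad[X,\bar X]=Y.\label{graded}
\end{equation}

\begin{proposition}\label{prop-33}
For general $\xi$, the equations $\sy{D}=0$, $D\in\mathcal{L}$, imply $\sy{m}=0$ for all $m\in\mathcal{B}$.
\end{proposition}

\begin{proof}
\emph{The case $n\geq3$.} Since $S\neq0$, for general $\xi$ the vectors $x$ and $\bar Sy$ in $\C^{n-1}$ are linearly independent, and $\eta\neq0$. The operators $\bar Z_bE_a$ and $Z_a\bar E_b$ give
\[
x_a\sy{\bar Z_bX}=2\sy{Z_a\bar Z_b}=y_b\sy{Z_a\bar X}.
\]
So there is a number $\omega$ with $\sy{\bar Z_bX}=2\omega y_b$, $\sy{Z_a\bar X}=2\omega x_a$ and $\sy{Z_a\bar Z_b}=\omega x_ay_b$. The operators $\bar XE_a$ and $X\bar E_a$ give
\[
x_a\sy{\bar XX}=2\omega(\bar Sy+2x)_a,\qquad y_a\sy{X\bar X}=2\omega(Sx+2y)_a .
\]
The first equation forces $\omega=0$. Then $\sy{\bar XX}=\sy{X\bar X}=0$, and hence $\eta\sy{1}=\sy{X\bar X}-\sy{\bar XX}=0$.

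\emph{The case $n=2$.} We drop the index $a=1$, so that $S$ and $P$ are nonzero numbers, and we assume $xy\eta\neq0$. Let $q\in\{1,Z,\bar Z,Z\bar Z\}$ and $\omega_q=\sy{qZ\bar Z}$. The operators $q\bar ZE$, $qZ\bar E$, $q\bar XE$, $qX\bar E$ belong to $\mathcal{L}$ up to $\equiv$. They give
\begin{equation}
\begin{aligned}
\sy{q\bar ZX}&=\frac{2\omega_q}{x},&\qquad\sy{q\bar XX}&=2\omega_q\Big(\frac{\bar S}{x^2}+\frac{2}{xy}\Big),\\
\sy{qZ\bar X}&=\frac{2\omega_q}{y},&\sy{qX\bar X}&=2\omega_q\Big(\frac{S}{y^2}+\frac{2}{xy}\Big).
\end{aligned}\label{s1}
\end{equation}
Since $X\bar X-\bar XX=Y$, it follows that
\begin{equation}
\eta\sy{q}=2\Big(\frac{S}{y^2}-\frac{\bar S}{x^2}\Big)\omega_q.\label{s2}
\end{equation}

Now let $q\in\{1,\bar Z\}$. By \eqref{graded},
\[
XE\equiv\bar VX^2-3ZX,\quad
\bar XXE\equiv\bar V\bar XX^2-\bar S\bar ZX^2-3Z\bar XX,\quad
X^2\bar E\equiv VX^2\bar X-2SZX\bar X-2\bar ZX^2 .
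\]
Using \eqref{s1} for $qZ$, the operators $qE$, $q\bar ZXE$, $q\bar XXE$, $qX^2\bar E$ give
\begin{equation}
\begin{aligned}
\sy{qX}&=\frac{2\sy{qZ}}{x},&\qquad\sy{q\bar XX^2}&=12\,\omega_{qZ}\Big(\frac{\bar S}{x^3}+\frac1{x^2y}\Big),\\
\sy{q\bar ZX^2}&=\frac{6\,\omega_{qZ}}{x^2},&\sy{qX^2\bar X}&=4\,\omega_{qZ}\Big(\frac{S^2}{y^3}+\frac{2S}{xy^2}+\frac3{x^2y}\Big).
\end{aligned}\label{s3}
\end{equation}
On the other hand $X^2\bar X-\bar XX^2=2YX-[Y,X]\equiv2YX-(PS-\bar P)Z$. Therefore
\begin{equation}
\Big(\frac{4\eta}{x}-PS+\bar P\Big)\sy{qZ}=4\Big(\frac{S^2}{y^3}+\frac{2S}{xy^2}-\frac{3\bar S}{x^3}\Big)\omega_{qZ}.\label{s4}
\end{equation}
Equation \eqref{s2} for $qZ$ and equation \eqref{s4} form a linear system for $\sy{qZ}$ and $\omega_{qZ}$. For fixed $x$ and $y\to0$, its determinant is $\pm4\bar PS^2xy^{-3}+O(y^{-2})$. So for general $\xi$ we have $\sy{qZ}=\omega_{qZ}=0$.

Take $q=1$. By \eqref{s1} and \eqref{s3}, all $\sy{m}$ of types $(1,0)$ and $(2,1)$ vanish. Take $q=\bar Z$. Then $\omega_1=\omega_{Z\bar Z}=0$. So all $\sy{m}$ of type $(1,1)$ vanish, as do those of type $(2,2)$ which contain $\bar Z$, and $\sy{1}=0$ by \eqref{s2}. Exchanging barred and unbarred letters disposes of the types $(0,1)$ and $(1,2)$, and of the monomials of type $(2,2)$ which contain $Z$. Only $X^2\bar X^2$ remains, and its value vanishes because
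\[
X^2\bar X\bar E\equiv VX^2\bar X^2-2SZX\bar X^2-3\bar ZX^2\bar X.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop-31}}

Put $d=2n-2$, and let $\Pi=\{z=0,\ p_n=1\}\cong\mathbb{R}^d$, with origin $o$. For $h\in\mathcal{H}$ and $m\in\mathcal{B}$, put $U_m=(mh)|_\Pi$. Each $mh$ is an eigenfunction of the Euler fields, with eigenvalues depending only on $m$. So the vertical operators $D_m$ induce operators on $\Pi$ acting on the $U_m$, with the same symbols $\sigma_{D,m}$ at $o$. Every $D\in\mathcal{L}$ consists of at most three letters applied to some $E_a$ or $\bar E_a$. By Proposition \ref{prop-32},
\begin{equation}
\sum_{m\in\mathcal{B}}D_mU_m\quad\text{has zero $(N-5)$-jet at $o$ for every }D\in\mathcal{L}.\label{sys}
\end{equation}
By Proposition \ref{prop-33}, the matrix $(\sigma_{D,m})$ has a nonzero minor $Q(\xi)$ of size $\#\mathcal{B}$. It is a homogeneous polynomial whose degree is bounded in terms of $n$.

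Give the Taylor term of degree $k$ of $U_m$ the \emph{level} $2k+w(m)$. Let $\mathcal{H}_\ell\subset\mathcal{H}$ be the subspace on which all terms of level less than $\ell$ vanish. Suppose $h\in\mathcal{H}_\ell$ with $\ell\leq2N-10$, and let $U_m^\ell$ be the term of level $\ell$ of $U_m$. The term of degree $(\ell-w(D))/2$ in \eqref{sys} gives
\[
\sum_{m\in\mathcal{B}}\sigma_{D,m}(\partial)U^\ell_m=0 .
\]
This is trivially true as well when $(\ell-w(D))/2$ is not a nonnegative integer. By Cramer's rule, $Q(\partial)U^\ell_m=0$ for all $m$.

The operator $Q(\partial)$ maps the homogeneous polynomials of degree $k$ onto those of degree $k-\deg Q$, being the transpose of multiplication by $Q$. Its kernel in degree $k\leq N$ therefore has dimension $O(N^{d-2})$. Hence
\[
\dim\mathcal{H}_\ell/\mathcal{H}_{\ell+1}=O(N^{d-2}),\qquad\dim\mathcal{H}/\mathcal{H}_{2N-9}=O(N^{d-1}).
\]
For $h\in\mathcal{H}_{2N-9}$ the $(N-5)$-jet of $U_1=h|_\Pi$ vanishes, and the remaining five degrees contribute $O(N^{d-1})$ dimensions. All constants depend only on $n$. Since the jet of $h|_\Pi$ determines that of $h|_{z=0}$, the proposition follows.\qed

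\subsection{The exceptional jets}

Let $J^N$ be the space of $N$-jets at $0$ of real functions on $\C^{n-1}$. Its dimension is $\binom{N+2n-2}{2n-2}$. Consider all strongly convex weakly K\"ahler-Finsler metrics near $0\in\C^n$ with $P(0,e_n)\neq0$. Let $\Sigma_N\subset J^N$ be the Zariski closure of the set of $N$-jets of the corresponding functions $p'\mapsto H(0;p',1)$.

\begin{theorem}\label{th31}
For $N\geq5$ we have $\dim\Sigma_N\leq CN^{2n-3}$, where $C$ depends only on $n$.
\end{theorem}

\begin{proof}
If $S$ vanishes identically near $(0,e_n)$, then the jet is that of a Hermitian form, and these jets lie in a space of dimension $n^2$. Otherwise $(0,e_n)$ is a limit of points with $P\neq0$ and $S\neq0$. Affine changes of coordinates tending to the identity move these points to $(0,e_n)$. It is therefore enough to consider metrics with $P\neq0$ and $S\neq0$ at $(0,e_n)$.

Let $\widehat J^N$ be the complex vector space of $N$-jets at the origin of smooth complex valued functions of $(z,p')$. We regard them as jets at $(0,e_n)$ of functions with $h(z,\lambda p)=|\lambda|^2h(z,p)$. Let $\mathcal{A}\subset\widehat J^N$ be the set of jets of the functions $H$ under consideration. Let $W$ be one of the finitely many irreducible components of its Zariski closure, and let $\pi$ be the linear map of restriction to $z=0$.

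The set $\mathcal{A}\cap W$ is Zariski dense in $W$. So it contains a smooth point $j$ of $W$ at which $\dim\pi(T_jW)=\dim\overline{\pi(W)}$. This point is the jet of an actual weakly K\"ahler metric. The $(N-2)$-jets of \eqref{wk} and of its conjugate are polynomial equations on $\widehat J^N$ which hold on $\mathcal{A}$, and hence on $W$. Thus every element of $T_jW$ is the jet of a function in the space $\mathcal{H}$ of this metric. By Proposition \ref{prop-31}, $\dim\overline{\pi(W)}\leq CN^{2n-3}$. The same bound holds for the real dimension of the set of real points of $\overline{\pi(W)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th11}]
Duality is a homeomorphism on strongly convex norms, and the square $H$ of a dual norm is a section of a real line bundle over $\mathbb{CP}^{n-1}$. The set $\Sigma_N$ is invariant under the linear maps preserving the line $\C e_n$, since we may change coordinates linearly and multiply a metric by a constant. Its translates under $GL(n,\C)$ therefore form a closed subbundle $\mathcal{E}_N$ of the bundle of $N$-jets of sections, with algebraic fiber $\Sigma_N$. By Theorem \ref{th31}, the codimension of $\mathcal{E}_N$ tends to infinity with $N$.

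Let $\mathscr{G}_n$ consist of the norms for which, for some $N$, the $N$-jet of $H$ avoids $\mathcal{E}_N$ at every point of $\mathbb{CP}^{n-1}$. This set is invariant, and it is open because $\mathbb{CP}^{n-1}$ is compact. Given a family of norms with $k$ parameters, choose $N$ with $\operatorname{codim}\mathcal{E}_N>2n-2+k$. By Thom's transversality theorem, applied to the strata of $\mathcal{E}_N$, arbitrarily small perturbations of the family avoid $\mathcal{E}_N$. This proves (1).

By construction, $P$ vanishes on every fiber on which the norm is generic. As $\mathscr{G}_n$ is open, (2) follows from Proposition \ref{prop-22}. Under either hypothesis of (3), $P$ vanishes identically, by analyticity or by continuity, and Proposition \ref{prop-22} applies to $M$.
\end{proof}

\section{Complete metrics of constant holomorphic curvature}\label{section-4}

In this section $F$ is strongly convex and weakly K\"ahler, and $K=c$ is constant. By Proposition \ref{prop-22},
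\begin{equation}
R_k=\frac c2Hp_k,\qquad Y=\frac c2H\Big(p_k\frac{\partial}{\partial p_k}-\bar p_k\frac{\partial}{\partial\bar p_k}\Big).\label{cc}
\end{equation}

\begin{proposition}\label{prop-41}
The function $u=|S|^2$ satisfies
\begin{equation}
\bar XXu=|T|^2+\frac c2H\sum_j\sigma_j^2(1-\sigma_j^2).\label{boch}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{basic}, $A^l_k=H_{z^kp_l}-S^{lm}\bar V_mH_{z^k}$. The conjugate of \eqref{lin2}, applied to $H_{z^k}$, gives $\bar XH_{z^kp_l}=g^{l\bar j}\varOmega_{k\bar j}$. Since $\bar\delta_j$ and $\bar V_m$ commute,
\[
\bar X\bar V_mH_{z^k}=\bar v^j\bar V_m\varOmega_{k\bar j}=\frac c2p_mp_k-(\bar V_m\bar v^j)\varOmega_{k\bar j}.
\]
Use adapted coordinates, and let $e$ be the diagonal matrix with entries $0,\dots,0,1$. Then $eS=Se=0$, and $\varOmega=\frac c4(I+e)$ by \eqref{Om} and \eqref{cc}. As $\bar XS=0$, we obtain
\[
\bar XA=\frac c4(I+e+S\bar S).
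\]
The matrix $S$ is homogeneous of degree $-1$ in $p$ and $1$ in $\bar p$, so $\bar XXS=-YS=cS$. Hence
\[
\bar XT=cS-\frac c2(S+S\bar SS)=\frac c2(S-S\bar SS).
\]
Now \eqref{boch} follows from \eqref{Xu} and homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th12}]
By \eqref{cc}, the fields $X,\bar X$ and the Euler fields span an involutive distribution. It descends to a foliation of the projectivized tangent bundle by real surfaces. The projection of a leaf $\Lambda$ to $M$ is an immersion whose tangent plane at $[v]$ is $\C v$. Thus $\Lambda$ is a holomorphically immersed Riemann surface, on which $F$ induces a conformal metric.

The geodesic flow of $F$ preserves the slit tangent bundle of $\Lambda$. So $\Lambda$ is totally geodesic and complete, and $X$ restricts to the field $X$ of the induced metric. Consequently $\bar XXu=\frac14H\Delta_\Lambda u$. Comparing \eqref{cc} with \eqref{Y} for $\Lambda$, we see that $\Lambda$ has Gaussian curvature $c$.

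If $c=-4$, the universal coverings of the leaves are the discs asserted in (3). They show that the Kobayashi metric is at most $F$. The opposite inequality is the Ahlfors-Schwarz lemma for complex Finsler metrics with $K\leq-4$ \cite[Chapter 3]{AP}.

If $c\geq0$, each leaf is covered by $\C$ or $\mathbb{CP}^1$. By \eqref{boch}, the bounded function $u$ is subharmonic on it, and hence constant. So both terms on the right of \eqref{boch} vanish.

For $c>0$ this gives $S=0$, so $F$ is Hermitian, and it is K\"ahler by \eqref{wk0}. Assertion (1) is then the classical description of complete K\"ahler manifolds of constant positive holomorphic sectional curvature.

For $c=0$ we have $T=0$. By \eqref{dXv}, $Xv^l$ is holomorphic in $v$. Being homogeneous of degree two, it equals $-\gamma^l_{jk}(z)v^jv^k$ with $\gamma^l_{jk}=\gamma^l_{kj}$, and \eqref{dXv} gives $\varGamma^l_{;k}=\gamma^l_{jk}v^j$. Since $\bar XXv^l=-Yv^l=0$, the $\gamma^l_{jk}$ are holomorphic. They define a torsion-free holomorphic connection, which is flat by \eqref{comm}. In its affine coordinates $\delta_k=\partial/\partial z^k$, and $\delta_kG=0$ proves (2).
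\end{proof}

\section{Weakly K\"ahler-Finsler metrics on projective line bundles}\label{section-5}

The metrics of Theorem \ref{th14} are envelopes of one-parameter families of K\"ahler metrics. The family is chosen so that the parameter is constant along the geodesics of the envelope.

\subsection{A family of K\"ahler metrics}

We start from Calabi's ansatz \cite{Ca}. Choose a Hermitian metric on $L$ with negative curvature, and let $t$ be the logarithm of the squared norm. Locally $t=\log|w|^2+\varphi(z)$, where $w$ is a fiber coordinate and $\omega_B=i\partial\bar\partial\varphi$ is a K\"ahler form on $B$. Fix $\lambda>0$. On $M=\mathbb{P}(L\oplus\mathcal{O})$ put
\[
x=x(t)=\lambda+\frac{e^t}{1+e^t},\qquad\alpha=\varphi_{i\bar j}\,dz^id\bar z^j,\qquad\beta=x'(t)\,|\partial t|^2 .
\]
These extend smoothly over the zero and infinity sections, and $T^{1,0}M=\ker\beta\oplus\ker\alpha$. If $\phi(x)$ is smooth with $\phi>0$ and $\phi_x>0$, then $\phi\alpha+\phi_x\beta$ is a K\"ahler metric on $M$, since off the two sections its form is $d(i\phi\,\bar\partial t)$. The dual metric is $a/\phi+b/\phi_x$. Here $a$ is the squared $\alpha$-norm of $p|_{\ker\beta}$, and $b$ is the squared $\beta$-norm of $p|_{\ker\alpha}$.

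In the coordinates $(z,\log w)$, with momenta $(p_i,p_n)$, we have
\[
a=\varphi^{i\bar j}(p_i-\varphi_ip_n)\overline{(p_j-\varphi_jp_n)},\qquad b=|p_n|^2/x'(t).
\]
It follows directly that $\{a,t\}=\{a,p_n\}=\{a,\bar p_n\}=0$. Hence, for every $\phi$ and on all of $M$ by continuity,
\begin{equation}
\Big\{\frac a\phi+\frac b{\phi_x},\,a\Big\}=0.\label{first}
\end{equation}

Let $\mu\in C^\infty(\mathbb{R})$ have support in $(0,\lambda/2)$ and satisfy $|\mu|\leq1/8$. For $x\geq\lambda$, define $\phi(s,x)$ by the equation of Loewner type
\begin{equation}
\frac{\partial\phi}{\partial s}=\mu(s)\frac{\phi}{\phi-s},\qquad\phi(0,x)=x.\label{loew}
\end{equation}
Terms containing the factor $\mu$ are read as zero outside its support. As long as $\phi\geq3\lambda/4$ and $0\leq s\leq\lambda/2$, we have $\phi/(\phi-s)\leq3$, so $|\phi-x|\leq3\lambda/16$. Thus $\phi$ exists for all real $s$, and $\phi-s>\lambda/4$ for $0\leq s\leq\lambda/2$. Moreover
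\[
\frac{\partial\phi_x}{\partial s}=-\frac{s\mu}{(\phi-s)^2}\,\phi_x,
\]
so $\phi_x>0$. Hence each
\[
H^s=\frac{a}{\phi(s,x)}+\frac{b}{\phi_x(s,x)}
\]
is dual to a K\"ahler metric. The two differential equations give
\begin{equation}
\frac{\partial H^s}{\partial s}=-\frac{\mu}{(\phi-s)^2}\,(a-sH^s).\label{env}
\end{equation}

\subsection{The envelope}

Fix $p\neq0$. The function $s\mapsto a-sH^s$ is positive for $s<0$ and negative for large $s$. By \eqref{env}, its derivative at any zero is $-H^s<0$. So it has exactly one zero $s=s(z,p)$, which depends smoothly on $(z,p)$ and is invariant under scaling of $p$. Define
\begin{equation}
H(z,p)=H^{s(z,p)}(z,p).\label{H}
\end{equation}
Then $s=a/H$. By \eqref{env}, at each point
\begin{equation}
dH=dH^s,\qquad H\,ds=da-s\,dH^s,\label{dH}
\end{equation}
where $dH^s$ is computed with the parameter held fixed.

\begin{theorem}\label{th51}
The function \eqref{H} is dual to a strongly convex weakly K\"ahler-Finsler metric $F_\mu$ on $M$. Its holomorphic curvature at $(z,p)$ equals that of the K\"ahler metric $H^s$ at $(z,p)$, where $s=s(z,p)$. If $\mu\not\equiv0$, then $F_\mu$ is not K\"ahler-Finsler.
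\end{theorem}

\begin{proof}
By \eqref{env} and \eqref{dH}, the real Hessians along a fiber satisfy
\[
\operatorname{Hess}H=\operatorname{Hess}H^s-\frac{\mu H}{(\phi-s)^2}\,ds\otimes ds .
\]
Use $H^s$ as the squared Euclidean norm on the fiber, and suppose $H=1$. The two orthogonal components of $p$ have squared lengths $a/\phi=s/\phi$ and $1-s/\phi$. By \eqref{dH},
\[
|ds|^2=4(\phi-s)^2\frac s\phi+4s^2\Big(1-\frac s\phi\Big)=4s(\phi-s).
\]
So in suitable $H^s$-unitary coordinates $\zeta$,
\[
\tfrac12\operatorname{Hess}H=|\zeta|^2-\varepsilon(\operatorname{Re}\zeta_1)^2,\qquad
\varepsilon=\frac{2s\mu(s)}{\phi(s,x)-s},\qquad|\varepsilon|\leq\frac12 .
\]
Thus $H$ is strongly convex, and so is the square of its dual metric $F_\mu$. The formula also shows that
\begin{equation}
u=\Big(\frac{\varepsilon}{2-\varepsilon}\Big)^2=\Big(\frac{s\mu(s)}{\phi(s,x)-s-s\mu(s)}\Big)^2.\label{uex}
\end{equation}

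By \eqref{dH}, the field $X$ agrees at each point with $X^s=\{H^s,\cdot\}$. Hence $Xa=0$ by \eqref{first}. As $XH=0$ and $s=a/H$, we get $Xs=0$. The first derivatives of $H$ are obtained from those of $H^s$ by substituting $s=s(z,p)$. The chain rule therefore gives
\[
XH_{\bar p_k}=X^sH^s_{\bar p_k}=0,\qquad XH_{\bar z^k}=X^sH^s_{\bar z^k}.
\]
By Proposition \ref{prop-21}, the first identity shows that $F_\mu$ is weakly K\"ahler. The second, together with $K=2H^{-2}\bar v^kXH_{\bar z^k}$, gives the assertion on the curvature.

Finally suppose $\mu(s_0)\neq0$, and take a point of $M$ off the two sections. On its fiber $a/H^{s_0}$ takes every value in $[0,\phi(s_0,x)]$, and $0<s_0<\phi(s_0,x)$. So there is a covector with $s=s_0$ and $p_n\neq0$. At this covector $Xx=\bar p_n/\phi_x\neq0$. Since $Xs=0$ and $\phi_x>0$, \eqref{uex} gives $Xu\neq0$. By Proposition \ref{prop-23}, $F_\mu$ is not K\"ahler-Finsler.
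\end{proof}

\begin{proof}[Proof of Theorem \ref{th14}]
The metric $F_0$ has K\"ahler form $\lambda\omega_B+i\partial\bar\partial\log(1+e^t)$, so (1) and (2) follow from Theorem \ref{th51}. For (3), take $\omega_B$ to be a multiple of the Fubini-Study form. Over a compact base of positive holomorphic sectional curvature, metrics of the form of $F_0$ have positive holomorphic sectional curvature for large $\lambda$. This is due to N. Hitchin \cite{Hi} for $n=2$, and to A. \'Alvarez, G. Heier and F. Zheng \cite{AHZ} in general. As $\mu\to0$, the metrics $H^s$ converge smoothly to the dual of $F_0$, uniformly in $s$. So they all have positive holomorphic sectional curvature for small $\mu$, and Theorem \ref{th51} gives the same for $F_\mu$.
\end{proof}

\begin{remark}\label{rm-hartogs}
Let $\mathfrak{R}$ be an irreducible classical domain with Bergman kernel $\mathcal{K}$, and let $\nu>0$. Put $t=\log|w|^2+\nu\log\mathcal{K}(z,z)$, and let $D=\{t<0\}\subset\mathfrak{R}\times\C$ be the corresponding Hartogs domain. The construction applies without change with $x=(1-e^t)^{-1}$ and $\lambda=1$.

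The metric $x\alpha+\beta$ is complete, since it dominates $\alpha+|\partial\log x|^2$. The functions $\phi/x$ and $\phi_x$ lie between positive constants, so $F_\mu$ is complete too. It is invariant under the automorphisms of $D$ which cover an automorphism of $\mathfrak{R}$ and preserve $t$, and these form all of $\mathrm{Aut}(D)$ unless $D$ is a ball \cite{ABP}. Thus every such $D$ other than a ball carries complete holomorphic invariant weakly K\"ahler-Finsler metrics which, unlike the metrics of \cite{GZh}, are not K\"ahler-Berwald.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAP} M. Abate, T. Aikou and G. Patrizio, Preface for complex Finsler geometry, in \emph{Finsler Geometry}, Contemp. Math. 196, Amer. Math. Soc., 1996, 97--100.

\bibitem{AP} M. Abate and G. Patrizio, \emph{Finsler Metrics---A Global Approach}, Lecture Notes in Math. 1591, Springer, 1994.

\bibitem{AP2} M. Abate and G. Patrizio, K\"ahler Finsler manifolds of constant holomorphic curvature, Internat. J. Math. 8 (1997), 169--186.

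\bibitem{ABP} H. Ahn, J. Byun and J.-D. Park, Automorphisms of the Hartogs type domains over classical symmetric domains, Internat. J. Math. 23 (2012), 1250098.

\bibitem{AHZ} A. \'Alvarez, G. Heier and F. Zheng, On projectivized vector bundles and positive holomorphic sectional curvature, Proc. Amer. Math. Soc. 146 (2018), 2877--2882.

\bibitem{Ca} E. Calabi, Extremal K\"ahler metrics, in \emph{Seminar on Differential Geometry}, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 259--290.

\bibitem{CS} B. Chen and Y. Shen, K\"ahler Finsler metrics are actually strongly K\"ahler, Chin. Ann. Math. Ser. B 30 (2009), 173--178.

\bibitem{CGZ} N. Cui, J. Guo and L. Zhou, A uniformization theorem in complex Finsler geometry, arXiv:2102.13484.

\bibitem{DN} A. Douglis and L. Nirenberg, Interior estimates for elliptic systems of partial differential equations, Comm. Pure Appl. Math. 8 (1955), 503--538.

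\bibitem{Fa} J. J. Faran, Hermitian Finsler metrics and the Kobayashi metric, J. Differential Geom. 31 (1990), 601--625.

\bibitem{G1} X. Ge, On the formally stronger definition of weakly K\"ahler--Finsler metrics, arXiv:2610.03535.

\bibitem{G2} X. Ge, K\"ahler--Finsler rigidity of the Kobayashi metric and the K\"ahler base of weakly K\"ahler--Finsler metrics, arXiv:2610.25890.

\bibitem{GZh} X. Ge and C. Zhong, Geometry of holomorphic invariant strongly pseudoconvex complex Finsler metrics on the classical domains, arXiv preprint, November 2022.

\bibitem{GZ} X. Ge and X. Zhou, On strongly pseudoconvex K\"ahler--Berwald manifolds, arXiv:2611.21573.

\bibitem{Hi} N. Hitchin, On the curvature of rational surfaces, Proc. Sympos. Pure Math. 27, Part 2, Amer. Math. Soc., 1975, 65--80.

\bibitem{KM} B. Kruglikov and V. S. Matveev, The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta, Nonlinearity 29 (2016), 1755--1768.

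\bibitem{Le} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{LLQ} J. Li, L. Li and C. Qiu, Rigidity of K\"ahler-Finsler metrics with constant radial curvature, arXiv:2610.39989.

\bibitem{Pa} M.-Y. Pang, Finsler metrics with properties of the Kobayashi metric on convex domains, Publ. Mat. 36 (1992), 131--155.

\bibitem{XZ} W. Xia and C. Zhong, Characterization of strongly convex K\"ahler-Berwald metrics, arXiv:2601.04495.

\end{thebibliography}

\end{document}
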